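\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CK}{\mathcal{C}_K}
\newcommand{\DR}{\mathcal{D}_R}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\newtheorem{ass}{Assumption}

\begin{document}
\title{\textbf{\Large Sharp weak coupling asymptotics for Schr\"odinger operators on metric trees}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We find the exact asymptotics, as $\lambda\to0$, of the lowest eigenvalue $E(\lambda)$ of $A_\lambda=-\Delta+\lambda V$ on recurrent metric graphs, together with a necessary and sufficient condition for its validity. On regular trees this condition holds for every symmetric integrable potential. For trees of global dimension $1<d<2$ we characterize the non-positive potentials, symmetric or not, for which $E(\lambda)$ is of order $\lambda^{2/(2-d)}$. For symmetric potentials with negative integral, $\lambda^{-2/(2-d)}E(\lambda)$ has a limit on no such tree.
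\end{abstract}

\section{Introduction}

Let $\Gamma$ be an infinite metric tree with root $o$. We consider the operator
$$
A_\lambda=-\Delta+\lambda V,\quad\lambda>0,\quad\text{in}\quad L^2(\Gamma),
$$
with Kirchhoff conditions at the vertices and the Neumann condition at $o$. Our subject is the behavior of $E(\lambda)=\inf\sigma(A_\lambda)$ as $\lambda\to0$.

In $\R$ and $\R^2$ the leading term of $E(\lambda)$, respectively of $\log|E(\lambda)|$, is determined by $\int V$. This goes back to Simon \cite{Si}; see \cite{Kl,FMV,EFK2,BSW} for extensions, and \cite{Ex} for star graphs. On trees the growth rate enters. Kova\v r\'\i k \cite{K} considered regular trees with about $t^{d-1}$ points at distance $t$ from the root, $1\le d<2$, and bounded decaying symmetric potentials $V(|x|)$ with $\int_0^\infty(1+t)^{3-d}|V(t)|\,dt<\infty$. He proved that if $I:=\int_\Gamma V<0$, then for small $\lambda$ there is exactly one negative eigenvalue and
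\begin{equation}\label{old}
c_1\,\lambda^{\frac2{2-d}}\le|E(\lambda)|\le c_2\,\lambda^{\frac2{2-d}}.
\end{equation}
The Lieb--Thirring inequality of Ekholm, Frank and Kova\v r\'\i k \cite{EFK} gives the upper bound for all symmetric $V\in L^1(\Gamma)$. The heat kernel estimates of \cite{FK} give it without symmetry if $(1+|x|)^{d-1}V\in L^1(\Gamma)$. The order of $E(\lambda)$ for certain non-integrable symmetric potentials was found in \cite{EEK}. All these results on trees are estimates up to constants.

We will replace (\ref{old}) by the asymptotic equation
\begin{equation}\label{law}
\lim_{\lambda\to0}\ \lambda\,|I|\;m(|E(\lambda)|)=1,\qquad m(s):=(-\Delta+s)^{-1}(o,o).
\end{equation}
It says that $\lambda V$ acts like a point interaction of strength $\lambda I$ at the root. In section \ref{general} we give a necessary and sufficient condition for (\ref{law}), for any $V\in L^1(\Gamma)$ with $I<0$ on any recurrent metric graph. It is satisfied, for instance, whenever some $A_\lambda$ has finitely many negative eigenvalues. In section \ref{regular} we show that on recurrent regular trees, whatever their growth, it is satisfied by all symmetric integrable potentials. The case $I=0$ is treated as well.

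In section \ref{short} we return to the trees of \cite{K}. There (\ref{law}) determines $E(\lambda)$ up to a factor $1+o(1)$, and the role of symmetry can be described completely. Let $1<d<2$, let $n_k$ be the number of edges of generation $k$, and put $\omega_k=n_k\max_e\int_e|V|$, the maximum being over these edges. Then for bounded $V\le0$, $V\ne0$,
\begin{equation}\label{iff}
(\ref{old})\text{ holds}\quad\Longleftrightarrow\quad V\in L^1(\Gamma)\ \text{ and }\ \sup_k\omega_k<\infty .
\end{equation}
If in addition $\omega_k\to0$, then (\ref{law}) holds. By analogy with the line one might expect that $c_1$ and $c_2$ can be taken asymptotically equal. For symmetric $V$ this is false on \emph{every} regular tree with $1<d<2$: necessarily $c_2/c_1\ge1+\delta(d)>1$. On self-similar trees the coefficient is a periodic function of $\log\lambda$. The case $d=2$, which is only sketched in \cite{K}, is the subject of section \ref{two}. In section \ref{irregular} we find the optimal exponents for trees which are not regular.

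As in \cite{FMV,EFK2}, the method is variational. The main step is a partition of unity in the \emph{values} of the test function. It splits the problem into one for uniformly bounded functions, where integrability of $V$ suffices, and one with a Dirichlet condition at the root.

All functions are real, $V_\pm=\max\{\pm V,0\}$, and $\|\cdot\|$ is the norm of $L^2(\Gamma)$. Integrals without limits are over $\Gamma$. We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $f/g$ eventually lies between two positive constants. We put $\nu:=\frac{2-d}2$. The number of eigenvalues of $A$ below $z$, with multiplicities, is $N_-(A;z)$, and $N_-(A):=N_-(A;0)$.

\section{Preliminaries}

By a \emph{graph} we mean a connected unbounded metric graph $\Gamma$ with a marked vertex $o$, such that every ball $B_R=\{|x|\le R\}$ meets finitely many edges. Here $|x|$ is the distance from $o$. Edges may be half-lines. The space $H^1$ consists of the continuous functions $u$, locally absolutely continuous on the edges, for which
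$$
q_s[u]:=\|u'\|^2+s\|u\|^2<\infty,\qquad s>0 .
$$
Functions of compact support are dense in $H^1$. We put $H^1_0=\{u\in H^1:u(o)=0\}$. If $P$ is a simple path of length $L$ containing $x$, then $u(x)^2\le L^{-1}\int_Pu^2+2\int_P|uu'|$. This and the Cauchy--Schwarz inequality give
\begin{equation}\label{sob}
u(x)^2\le2L\int_P\big(|u'|^2+L^{-2}u^2\big),\qquad|u(x)-u(o)|^2\le|x|\,\|u'\|^2 .
\end{equation}
In particular $\|u\|_\infty^2\le2s^{-1/2}q_s[u]$.

The Green function at the root is given by
$$
m(s)=\sup_{0\ne u\in H^1}\frac{u(o)^2}{q_s[u]}=\sup_{u\in H^1}\big(2u(o)-q_s[u]\big).
$$
Thus $m$ is convex and strictly decreasing, $1/m$ is concave, and $m(s)\le2s^{-1/2}$. Let $h=h_s$ be the unique minimizer of $q_s$ under the constraint $u(o)=1$. Truncation shows that $0\le h\le1$, and the Euler equation gives
\begin{equation}\label{orth}
q_s(h,v)=\frac{v(o)}m\quad(v\in H^1),\qquad q_s[h+w]=\frac1m+q_s[w]\quad(w\in H^1_0).
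\end{equation}
We call $\Gamma$ \emph{recurrent} if $m(s)\to\infty$ as $s\to0$, and \emph{transient} otherwise. In the recurrent case $\|h_s'\|\to0$, so that $h_s\to1$ locally uniformly.

A \emph{tree} is a graph without cycles in which one edge emanates from $o$, and at least two edges emanate, away from $o$, from every other vertex. Derivatives are taken in the direction away from $o$. We denote by $\Gamma_x$ the set of points whose path to $o$ contains $x$, and put
$$
g_0(t)=\#\{x:|x|=t\},\qquad r(t)=\int_0^t\frac{dt'}{g_0(t')} .
$$
Since $g_0$ is non-decreasing, $r$ is concave. A function of $|x|$ is called \emph{symmetric}.

\begin{Definition}
A tree is {\rm regular} if the same number of edges emanates from all points at a given distance from $o$. A tree has {\rm global dimension} $d$ if $g_0(t)\asymp t^{d-1}$ as $t\to\infty$.
\end{Definition}

The vertices of a regular tree lie at distances $0=t_0<t_1<\dots$ from $o$. The edges between $t_k$ and $t_{k+1}$ form generation $k$. Their number $n_k$ is the value of $g_0$ on $(t_k,t_{k+1})$, and $n_{k+1}\ge2n_k$.

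\begin{Lemma}\label{green}
Let $\Gamma$ be a regular tree and $L=s^{-1/2}$. Then
\begin{equation}\label{mr}
\tfrac23\,r(L)\le m(s)\le2\,r(L),
\end{equation}
and the lower bound holds on every tree. If $d=2$, then $m(s)=r(L)+O(1)$ as $s\to0$. The function $h_s$ is symmetric, and $m(s)(1-h_s(t))$ lies in $[0,r(t)]$ and tends to $r(t)$ as $s\to0$.
\end{Lemma}

\begin{proof}
For the symmetric function $f=(r(L)-r)_+$ we have $q_s[f]=r(L)+s\int_0^Lf^2g_0\,dt$. Since $f\le r(L)$ and $f(t)g_0(t)\le L-t$, the last term is at most $r(L)/2$. This gives the lower bound. If $d=2$, then $f(t)\le C\log(L/t)$, so that term is $O(1)$ and $m\ge2f(0)-q_s[f]=r(L)-O(1)$.

On a regular tree, averaging over the spheres $\{|x|=t\}$ preserves continuity and does not increase $q_s$. Hence $h$ is symmetric. We have
$$
(1-h(L))^2\le r(L)\int_0^L|h'|^2g_0\,dt,\qquad
h(L)^2\le2\int_L^\infty|hh'|\,dt\le\frac L{g_0(L)}\int_L^\infty(|h'|^2+sh^2)g_0\,dt .
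$$
By Cauchy--Schwarz, $m\le r(L)+L/g_0(L)$. The last term is at most $r(L)$, and it is bounded if $d=2$. Finally, (\ref{orth}) gives $g_0(t)h'(t)=-1/m+s\int_0^thg_0$. We divide by $g_0$, integrate, and use $s\,m(s)\to0$.
\end{proof}

In particular, a regular tree is recurrent if and only if $r(\infty)=\infty$, as is well known. When $g_0$ is doubling, the order of $m$ can also be read off from \cite{FK}.

\section{Schr\"odinger operators on $\Gamma$}

Unless stated otherwise we work under

\begin{ass}
$V\in L^1(\Gamma)$ and $V\ne0$.
\end{ass}

By (\ref{sob}) the form $Q_\lambda[u]=\|u'\|^2+\lambda\int Vu^2$ on $H^1$ is closed and bounded below by $-4\lambda^2\|V\|_1^2$. It defines $A_\lambda$. By the Arzel\`a--Ascoli theorem and dominated convergence the form $\int Vu^2$ is compact on $H^1$, so the negative spectrum is discrete. The function $E(\lambda)$ is concave, hence continuous. We put
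$$
I=\int V,\qquad J=\sup_{0\ne u\in H^1}\ \|u'\|^{-2}\Big(\int V\,(u-u(o))\Big)^2\in(0,\infty].
$$

\subsection{Auxiliary operators}

We compare $A_\lambda$ with two operators. The first is the point interaction with the form $\|u'\|^2-\beta u(o)^2$, $\beta>0$. On a recurrent graph it has one negative eigenvalue $E_o(\beta)$, given by
$$
\beta\,m(|E_o(\beta)|)=1 .
$$
The second is given by the restriction of $Q_\lambda$ to $H^1_0$. It is convenient to use the Birman--Schwinger quantities
$$
\mu(s)=\sup_{0\ne u\in H^1}\frac{-\int Vu^2}{q_s[u]},\qquad
\mu_D(s)=\mu_D(s;V)=\sup_{0\ne w\in H^1_0}\frac{-\int Vw^2}{q_s[w]} .
$$
Test functions supported far from $o$ show that $\mu\ge\mu_D\ge0$. Clearly $A_\lambda\ge-s$ if and only if $\lambda\mu(s)\le1$, and
\begin{equation}\label{BS}
\lambda\,\mu(|E(\lambda)|)=1\qquad\text{if }E(\lambda)<0 .
\end{equation}
Since $H^1_0$ has codimension one,
\begin{equation}\label{codim}
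N_-(A_\lambda;-s)\le1\qquad\text{if }\lambda\mu_D(s)\le1 .
\end{equation}

For $K\ge1$ let $\CK=\{\varphi\in H^1:\varphi(o)=1,\ 0\le\varphi\le K\}$, and let $\mu_K(s)$ be the supremum of $-\int V\varphi^2/q_s[\varphi]$ over $\CK$. The next lemma combines the IMS localization formula with a logarithmic cut-off along level sets, in the spirit of Maz'ya's truncation method.

\begin{Lemma}\label{split}
Let $\eps>0$ and $K=e^{\pi/(2\eps)}$. Then for all $s>0$
\begin{equation}\label{max}
\mu(s)\le(1+\eps^2)\max\{\mu_K(s),\mu_D(s)\}.
\end{equation}
Moreover, for $W\in L^1(\Gamma)$ and $\eta>0$ there is $C=C(W,K,\eta)$ such that
\begin{equation}\label{flat}
\int|W|\,|\varphi^2-1|\le\eta+C\|\varphi'\|^2,\qquad\varphi\in\CK .
\end{equation}
\end{Lemma}

\begin{proof}
To prove (\ref{max}) it suffices to consider $u\ge0$ with $u(o)=1$. Put
$$
\theta(y)=\min\{\eps(\log y)_+,\pi/2\},\qquad\varphi=u\cos\theta(u),\qquad\psi=u\sin\theta(u).
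$$
Then $\psi\in H^1_0$, and $\varphi\in\CK$ because $\varphi=0$ where $u\ge K$. We have $\varphi^2+\psi^2=u^2$, and $|\varphi'|^2+|\psi'|^2\le(1+\eps^2)|u'|^2$ since $|y\theta'(y)|\le\eps$. Hence
$$
-\int Vu^2\le\mu_K\,q_s[\varphi]+\mu_D\,q_s[\psi]\le(1+\eps^2)\max\{\mu_K,\mu_D\}\,q_s[u].
$$
For (\ref{flat}) choose $R$ with $K^2\int_{\Gamma\setminus B_R}|W|\le\eta/2$. By (\ref{sob}) the integral over $B_R$ is at most $\|W\|_1(K+1)\sqrt R\,\|\varphi'\|\le\eta/2+C\|\varphi'\|^2$.
\end{proof}

\subsection{Hardy inequalities on trees}

Let $\Gamma$ be a tree, and let $\DR$ be the set of continuous functions $w$ with $w(o)=0$ and $w'\in L^2(\Gamma)$ supported in $B_R$. They are bounded. For $w\in\DR$ and $U\in L^1(\Gamma)$,
\begin{equation}\label{parts}
\int Uw=\int\Big(\int_{\Gamma_x}U\Big)w'(x)\,dx,\qquad q_s[hw]=\int h^2|w'|^2\le\|w'\|^2 .
\end{equation}
The first identity is Fubini's theorem. The second follows from $q_s(h,hw^2)=0$.

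On a recurrent tree this gives an explicit formula for $J$:
\begin{equation}\label{J}
J=\|F\|^2,\qquad F(x):=\int_{\Gamma_x}V .
\end{equation}
Indeed, testing with $u=h_sw$, $w\in\DR$, and letting $s\to0$ gives $J\ge\|F\|^2$. Conversely, if $F\in L^2$, then $\int V(u-u(o))=\int Fu'$ for compactly supported $u$, and by density for all $u\in H^1$.

For $0\le W\in L^1(\Gamma)$ we put, with $0/0=0$,
$$
W_R(x)=\int_{\Gamma_x\cap B_R}W,\qquad T_W(R)=\sup_x\frac1{W_R(x)}\int_{\Gamma_x}W_R(y)^2\,dy .
$$
Let $H_W(R)$ be the best constant in $\int_{B_R}Ww^2\le H\|w'\|^2$, $w\in\DR$. The first estimate below is the metric version of the tree condition of Arcozzi, Rochberg and Sawyer \cite{ARS}; see also \cite{EHP}. We include a proof.

\begin{Lemma}\label{hardy}
On every tree $T_W(R)\le H_W(R)\le4T_W(R)$. Moreover,
\begin{gather}
|x|\,W_R(x)\le H_W(R),\qquad\mu_D(s;-W)\ge H_W(R)\min_{B_R}h_s^2,\label{Hlow}\\
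T_W(R)\le\int_0^R\max_{|y|=t}W_R(y)\,dt .\label{Tup}
\end{gather}
\end{Lemma}

\begin{proof}
Put $S(x)=\int_{\Gamma_x}W_R^2$ and $T=T_W(R)$, so that $S\le TW_R$. For $w\in\DR$, (\ref{parts}) gives
$$
\|W_Rw\|^2=2\int Sww'\le2T\|W_Rw\|\,\|w'\|,
$$
and therefore $\int_{B_R}Ww^2=2\int W_Rww'\le4T\|w'\|^2$. Conversely, take $w'=W_R$ on $\Gamma_x$ and $w=0$ elsewhere. Then $\|w'\|^2=S(x)=\int_{B_R}Ww$, so by Cauchy--Schwarz $S(x)^2\le W_R(x)H_W(R)S(x)$.

For the first bound in (\ref{Hlow}) let $w'$ be the indicator function of the path from $o$ to $x$. For the second, test with $hw$ and use (\ref{parts}). Finally, for a.e.\ $t$ the sum of $W_R(y)$ over $y\in\Gamma_x$, $|y|=t$, is at most $W_R(x)$. This implies (\ref{Tup}).
\end{proof}

If $\Gamma$ is regular and $W\le\widetilde W$ with $\widetilde W$ symmetric, then (\ref{Tup}) gives
\begin{equation}\label{Tsym}
T_W(R)\le\int_0^R\Big(\int_{|x|>t}\widetilde W\Big)\frac{dt}{g_0(t)}\le\int\widetilde W(x)\,r(|x|)\,dx .
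\end{equation}

\section{Number of bound states}

The following facts are obtained by standard arguments.

\begin{Proposition}\label{number}
Let $\Gamma$ be a graph.
\begin{itemize}
\item[(a)] If $\Gamma$ is recurrent and $I\le0$, then $N_-(A_\lambda)\ge1$ for all $\lambda>0$.
\item[(b)] If $\mu_D$ is bounded, then $N_-(A_\lambda)\le1$ for small $\lambda$. Otherwise $N_-(A_\lambda)=\infty$ for all $\lambda>0$.
\item[(c)] On a tree, $\mu_D$ is bounded if $T_{V_-}$ is bounded. The converse holds if the tree is recurrent and $V\le0$.
\end{itemize}
\end{Proposition}

\begin{proof}
(a) For $v\in H^1$ we have $Q_\lambda[h_s+v]\to\lambda I+2\lambda\int Vv+Q_\lambda[v]$ as $s\to0$. This is negative if $v$ is a small multiple of a function with $\int Vv<0$.

(b) The first claim follows from (\ref{codim}). Suppose that $N_-(A_\lambda)<\infty$ for some $\lambda$. Then there is $R$ such that $Q_\lambda\ge0$ on functions vanishing on $B_R$. Otherwise we could find infinitely many functions of negative energy with disjoint compact supports. Take Lipschitz functions with $\chi_1^2+\chi_2^2=1$, $\chi_1=1$ on $B_R$ and $\chi_1=0$, $\chi_2=1$ outside $B_{R+1}$. For $w\in H^1_0$, (\ref{sob}) gives
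$$
-\int Vw^2\le\|V\|_1\max_{B_{R+1}}w^2+\lambda^{-1}\|(\chi_2w)'\|^2\le C\|w'\|^2 .
$$

(c) We have $\mu_D\le\sup_RH_{V_-}(R)\le4\sup_RT_{V_-}(R)$. For the converse let $s\to0$ in (\ref{Hlow}).
\end{proof}

\section{Weak coupling}

\subsection{General graphs}\label{general}

\begin{Theorem}\label{thm-general}
Let $\Gamma$ be a graph and $0\ne V\in L^1(\Gamma)$.
\begin{itemize}
\item[(a)] If $\Gamma$ is recurrent and $I<0$, then
$$
\mu(s)\sim\max\{|I|\,m(s),\ \mu_D(s)\},\qquad s\to0 .
$$
\item[(b)] If $\Gamma$ is recurrent, $I=0$ and $J<\infty$, then
$$
\mu(s)\sim\max\{\sqrt{J\,m(s)},\ \mu_D(s)\},\qquad s\to0 .
$$
\item[(c)] If $\Gamma$ is transient or $I>0$, then $A_\lambda\ge0$ for small $\lambda$ if and only if $\mu_D$ is bounded.
\end{itemize}
\end{Theorem}

\begin{proof}
Recall that $\mu\ge\mu_D$, and that $1\le m\,q_s[\varphi]$ for $\varphi\in\CK$.

Part (a). Testing with $h$ gives $\mu\ge-m\int Vh^2=(|I|+o(1))m$. For $\varphi\in\CK$, (\ref{flat}) yields
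$$
-\int V\varphi^2\le|I|+\eta+C\|\varphi'\|^2\le\big((|I|+\eta)m+C\big)q_s[\varphi].
$$
Thus $\limsup_{s\to0}\mu_K/m\le|I|$ for every $K$. We insert this in (\ref{max}) and let $\eps\to0$.

Part (b). Orient the edges. By the Riesz theorem there is $F$ in the $L^2$-closure of $\{v':v\in H^1\}$ with $\|F\|^2=J$ and $\int Vv=\int Fv'$ for $v\in H^1$. By (\ref{orth}) and $s\|h\|^2\le1/m$,
$$
\sqrt m\,\Big|\int h'v'\Big|\le\frac{|v(o)|}{\sqrt m}+\sqrt s\,\|v\|\to0 .
$$
Since $\sqrt m\,\|h'\|\le1$, it follows that $\int Fh'=o(m^{-1/2})$. As $Fh\to F$ in $L^2$, also $\int Vh^2=2\int Fhh'=o(m^{-1/2})$.

Fix $v\in H^1$ with $\|v'\|=1$ and put $u=h+m^{-1/2}v$. Then
$$
q_s[u]=\frac{2+o(1)}m,\qquad-\int Vu^2=\frac{-2\int Vv+o(1)}{\sqrt m}.
$$
Optimizing in $v$ we get $\liminf\mu/\sqrt m\ge\sqrt J$.

Now let $\varphi=h+w\in\CK$. Then
$$
-\int V\varphi^2=-2\int Fw'-2\int Fh'-2\int F(\varphi-1)\varphi' .
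$$
The first term is at most $2\sqrt{Jq_s[w]}\le\sqrt{Jm}\,(1/m+q_s[w])=\sqrt{Jm}\,q_s[\varphi]$. The second is at most $o(\sqrt m)\,q_s[\varphi]$, uniformly in $\varphi$. Since $(\varphi-1)^2\le|\varphi^2-1|$, inequality (\ref{flat}) with $W=F^2$ bounds the third by $2(\eta m+C)^{1/2}q_s[\varphi]$. Hence $\limsup\mu_K/\sqrt m\le\sqrt J$, and we conclude as in (a).

Part (c). By (\ref{max}) it suffices to bound $\mu_K$ from above. If $\Gamma$ is transient, then $\mu_K\le K^2\|V\|_1m(0+)$. If $I>0$, use (\ref{flat}) with $\eta=I$.
\end{proof}

We put $\rho(V):=\limsup_{s\to0}\mu_D(s;V)/m(s)$.

\begin{Corollary}\label{cor}
Let $\Gamma$ be recurrent and $I<0$.
\begin{itemize}
\item[(a)] Equation (\ref{law}) holds if and only if $\rho(V)\le|I|$. In particular, it holds if $N_-(A_\lambda)<\infty$ for some $\lambda>0$.
\item[(b)] $\lambda\,m(|E(\lambda)|)\asymp1$ if $\rho(V)<\infty$. Otherwise $\liminf_{\lambda\to0}\lambda\,m(|E(\lambda)|)=0$.
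\item[(c)] If $\rho(V)=0$, all other negative eigenvalues of $A_\lambda$ are $o(E(\lambda))$.
\end{itemize}
\end{Corollary}

\begin{proof}
The function $|E(\lambda)|$ is positive, continuous and tends to zero, so it takes all small values. Hence (a) and (b) follow from (\ref{BS}), Theorem \ref{thm-general}(a) and Proposition \ref{number}(b). For $0<\delta<1$ the concavity of $1/m$ gives $m(\delta s)\le m(s)/\delta$. So in case (c) we have $\lambda\mu_D(\delta|E(\lambda)|)\to0$, and (\ref{codim}) applies.
\end{proof}

\subsection{Regular trees}\label{regular}

On a recurrent regular tree $\rho$ can be estimated in terms of
$$
\tau(W):=\limsup_{R\to\infty}\frac{T_W(R)}{r(R)},\qquad0\le W\in L^1(\Gamma).
$$
By the first inequality in (\ref{Tsym}), $\tau(W)=0$ whenever $W$ has a symmetric integrable majorant.

\begin{Proposition}\label{tail}
On a recurrent regular tree,
$$
\rho(V)\le24\,\tau(V_-),\qquad\tfrac18\,\tau(V_-)\le\rho(V)+24\,\tau(V_+).
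$$
\end{Proposition}

\begin{proof}
Since $\rho(V)\le\rho(-V_-)\le\rho(V)+\rho(-V_+)$, we may assume that $V=-W\le0$.

Given $R$, choose $s$ with $m(s)=2r(R)$. By Lemma \ref{green}, $h_s\ge1/2$ on $B_R$. So Lemma \ref{hardy} gives $\mu_D(s)/m(s)\ge T_W(R)/(8r(R))$, which proves the second inequality.

Next let $\tau'>\tau(W)$, and let $L=s^{-1/2}$ be so large that $H_W(R)\le4\tau'r(R)$ for all $R\ge L$. For $w\in H^1_0$ we have $\int_{B_L}Ww^2\le4\tau'r(L)\int_{B_L}|w'|^2$. Up to a null set, the rest of $\Gamma$ is the disjoint union of the sets $X=\Gamma_x\cap B_{2|x|}$ with $|x|=2^jL$, $j\ge0$. By (\ref{Hlow}) and the concavity of $r$,
$$
\int_XW\le\frac{4\tau'r(2|x|)}{|x|}\le\frac{8\tau'r(L)}L .
$$
Each point of $X$ lies on a path of length $L$ in $X$. Thus (\ref{sob}) gives $\int_XWw^2\le16\tau'r(L)\int_X(|w'|^2+sw^2)$. Summing and using (\ref{mr}) we obtain $\mu_D(s)\le16\tau'r(L)\le24\tau'm(s)$.
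\end{proof}

\begin{Theorem}\label{thm-regular}
Let $\Gamma$ be a regular tree with $r(\infty)=\infty$, and let $0\ne V\in L^1(\Gamma)$.
\begin{itemize}
\item[(a)] If $I<0$ and $\tau(V_-)=0$, then (\ref{law}) holds.
\item[(b)] If $I<0$ and $\tau(V_-)<\infty$, then $\lambda\,r(|E(\lambda)|^{-1/2})\asymp1$. If $I<0$, $\tau(V_-)=\infty$ and $\tau(V_+)<\infty$, then the lower limit of this quantity is zero.
\item[(c)] If $I=0$, $J<\infty$ and $\tau(F^2)=0$, with $F$ from (\ref{J}), then $\lambda^2J\,m(|E(\lambda)|)\to1$.
\end{itemize}
For symmetric $V$ the conditions on $\tau$ in (a) and (c) hold automatically.
\end{Theorem}

\begin{proof}
Parts (a) and (b) follow from Corollary \ref{cor}, Proposition \ref{tail} and (\ref{mr}). In case (c) we have $|\int Vw^2|\le2\|Fw\|\,\|w'\|$ for $w\in H^1_0$. Hence $\mu_D(s;V)\le2\mu_D(s;-F^2)^{1/2}=o(\sqrt m)$ by Proposition \ref{tail}, and we apply Theorem \ref{thm-general}(b) and (\ref{BS}). If $V$ is symmetric, so are $V_-$ and $F^2$.
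\end{proof}

\subsection{The case $1\le d<2$}\label{short}

Let $\Gamma$ be regular, of global dimension $d\in[1,2)$. By (\ref{mr}), $m(s)\asymp s^{-\nu}$ and $|E_o(\beta)|\asymp\beta^{1/\nu}$. In particular there is $M>2$ with $1/m(Ms)\ge2/m(s)$ for small $s$. By concavity of $1/m$, we get $m(s)/m((1+\delta)s)\ge1+\delta/(M-1)$ for $0<\delta\le1$. Therefore, as $s,s'\to0$,
\begin{equation}\label{invert}
m(s)\sim m(s')\quad\Longleftrightarrow\quad s\sim s' .
\end{equation}
The implication from right to left holds because $m$ decreases and $s\,m(s)$ does not.

For $0\le W\in L^1(\Gamma)$ and $d>1$ we put
$$
\omega_k=n_k\max\Big\{\int_eW:\ e\text{ is an edge of generation }k\Big\},\qquad\omega(W)=\limsup_{k\to\infty}\omega_k .
$$
For $d=1$ there are finitely many generations, and we put $\omega(W)=0$.

\begin{Lemma}\label{edges}
There are $c,C>0$, depending only on $\Gamma$, with $c\,\omega(W)\le\tau(W)\le C\omega(W)$.
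\end{Lemma}

\begin{proof}
If $d=1$, then $\sum_{|y|=|x|}W(y)$ is a symmetric integrable majorant of $W$, so $\tau(W)=0$. Let $d>1$ and $\gamma=\frac{2-d}{d-1}$. Since $g_0=n_k$ on the whole of $(t_k,t_{k+1})$, we have $t_k^{d-1}\asymp n_k\asymp t_{k+1}^{d-1}$. Consequently
$$
r(t_k)\asymp r(t_{k+1})\asymp t_k/n_k\asymp n_k^\gamma .
$$
Applying (\ref{Hlow}) at the initial point of an edge gives $4T_W(t_{k+1})\ge t_k\omega_k/n_k$. This proves the lower bound.

Let $t_j<R\le t_{j+1}$ and $|y|=t$, where $y$ is not a vertex. If $t_{k+1}>t$, then $\Gamma_y$ meets $n_k/g_0(t)$ edges of generation $k$. Hence $W_R(y)\le g_0(t)^{-1}\sum_{k\le j,\ t_{k+1}>t}\omega_k$. By (\ref{Tup}) and $n_k\le2^{k-j}n_j$,
$$
T_W(R)\le\sum_{k\le j}\omega_k\,r(t_{k+1})\le C\,r(R)\sum_{k\le j}2^{-\gamma(j-k)}\omega_k .
$$
This proves the upper bound.
\end{proof}

Theorem \ref{thm-regular}, Lemma \ref{edges} and (\ref{invert}) now give

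\begin{Theorem}\label{main}
Let $\Gamma$ be a regular tree of global dimension $d\in[1,2)$, and let $0\ne V\in L^1(\Gamma)$.
\begin{itemize}
\item[(a)] If $I<0$ and $\omega(V_-)=0$, then
\begin{equation}\label{exact}
E(\lambda)\sim E_o(\lambda|I|),\qquad\lambda\to0 .
\end{equation}
The condition $\omega(V_-)=0$ holds for every symmetric $V$.
\item[(b)] If $I<0$ and $\omega(V_-)<\infty$, then $|E(\lambda)|\asymp\lambda^{2/(2-d)}$.
\item[(c)] If $I<0$, $\omega(V_-)=\infty$ and $\omega(V_+)<\infty$, then $\limsup_{\lambda\to0}\lambda^{-2/(2-d)}|E(\lambda)|=\infty$.
\item[(d)] If $V$ is symmetric, $I=0$ and $J<\infty$, then $E(\lambda)\sim E_o(\lambda^2J)\asymp-\lambda^{4/(2-d)}$.
\end{itemize}
\end{Theorem}

\begin{Remark}
Let $1<d<2$. If $V\le0$ is bounded and not integrable, we apply (\ref{exact}) to its restrictions to large balls and find $\lambda^{-1/\nu}|E(\lambda)|\to\infty$. Together with (b) and (c) this proves (\ref{iff}). Integrability alone is not enough: if $V\le0$ is supported on one edge of each generation $k\ge1$, with integral $-k^{-2}$ there, then (c) applies.

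The condition in (a) cannot be weakened to that in (b). Take $V\le0$ with $0<\omega(V_-)<\infty$, and add a compactly supported function so as to make $I$ negative and close to zero. This does not change $\omega(V_\pm)$. By Proposition \ref{tail} we then have $\rho(V)>|I|$, so (\ref{exact}) fails.
\end{Remark}

\begin{Remark}
The exponent determines the dimension. Let $\Gamma$ be any recurrent regular tree, and suppose that (\ref{old}) holds for some $d\in[1,2)$ and some $V$ with $I<0$, $\tau(V_-)<\infty$. By Theorem \ref{thm-regular}, $r(t)\asymp t^{2-d}$. The inequalities $(r(Mt)-r(t))/M\le t/g_0(t)\le r(t)$, with $M$ large, then give $g_0(t)\asymp t^{d-1}$.
\end{Remark}

The right hand side of (\ref{exact}) cannot be replaced by a multiple of a power of $\lambda$.

\begin{Theorem}\label{nolimit}
For each $d\in(1,2)$ there is $\delta(d)>0$ with the following property. If $\Gamma$ is a regular tree of global dimension $d$ and $V$ is as in Theorem \ref{main}(a), then
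$$
\limsup_{\lambda\to0}\lambda^{-\frac2{2-d}}|E(\lambda)|\ \ge\ (1+\delta(d))\,\liminf_{\lambda\to0}\lambda^{-\frac2{2-d}}|E(\lambda)| ,
$$
and both limits are finite and positive. If $n_k=b^k$ and $t_{k+1}-t_k=\ell^k$ with $\ell>b\ge2$, so that $d=1+\log b/\log\ell$, then
$$
E(\lambda)\sim-(\lambda|I|)^{\frac2{2-d}}\ \Pi\big(\log(\lambda|I|)\big).
$$
Here $\Pi$ is positive, continuous, non-constant, independent of $V$, and has period $\log(\ell/b)$.
\end{Theorem}

\begin{proof}
For $s=|E_o(\beta)|$ we have $\beta^{-1/\nu}|E_o(\beta)|=p(s)^{1/\nu}$, where $p(s):=s^\nu m(s)\asymp1$. So the first claim follows from (\ref{exact}) and Lemma \ref{string} in the Appendix.

In the self-similar case, $\Gamma$ consists of a unit edge followed by $b$ copies of $\Gamma$ dilated by $\ell$. The Green function of each copy at its root is $\ell\,m(\ell^2s)$. Hence $-h'(1-)=h(1)/Z$ with $Z=(\ell/b)\,m(\ell^2s)$. On the first edge $h(t)=\cosh\kappa t-(m\kappa)^{-1}\sinh\kappa t$, where $\kappa=\sqrt s$. Therefore
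$$
m(s)=\frac{Z+\kappa^{-1}\tanh\kappa}{1+Z\kappa\tanh\kappa}=Z\,(1+O(s^\nu)).
$$
As $\ell/b=\ell^{2\nu}$, this says that $p(s)=p(\ell^2s)(1+O(s^\nu))$. Thus $P(s)=\lim_np(\ell^{-2n}s)$ exists, $P(\ell^2s)=P(s)$, and $p(s)\sim P(s)$ as $s\to0$. The function
$$
\Phi(s)=\frac{s^\nu}{P(s)}=\lim_{n\to\infty}\frac{\ell^{2n\nu}}{m(\ell^{-2n}s)}
$$
is concave and comparable to $s^\nu$ on $(0,\infty)$, so it is an increasing homeomorphism of $(0,\infty)$. Since $\Phi(\ell^2s)=(\ell/b)\Phi(s)$, its inverse has the form $\beta^{1/\nu}\Pi(\log\beta)$, where $\Pi$ has period $\log(\ell/b)$. Now $m(\Phi^{-1}(\beta))\sim1/\beta$, and (\ref{invert}) gives $|E_o(\beta)|\sim\Phi^{-1}(\beta)$. By the first claim $\Pi$ is not constant.
\end{proof}

\subsection{The case $d=2$}\label{two}

Here (\ref{invert}) fails, and the asymptotics of $E(\lambda)$ itself requires a second order term.

\begin{Theorem}
Let $\Gamma$ be a regular tree of global dimension $2$, and let $V\in L^1(\Gamma)$, $I<0$.
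\begin{itemize}
\item[(a)] If $\tau(V_-)=0$, in particular if $V$ is symmetric, then
$$
\lim_{\lambda\to0}\ \lambda|I|\int_0^{|E(\lambda)|^{-1/2}}\frac{dt}{g_0(t)}=1 .
$$
\item[(b)] If $\int|V|\,r(|x|)\,dx<\infty$ and $T_{|V|}$ is bounded, then
$$
E(\lambda)\sim E_o(\lambda|I|+\lambda^2B),\qquad B:=J+2|I|\int V\,r(|x|)\,dx .
$$
\end{itemize}
\end{Theorem}

For symmetric $V$ the second hypothesis in (b) follows from the first, by (\ref{Tsym}). On the tree with $n_k=t_{k+1}-t_k=b^k$, part (a) reads $\lambda\log|E(\lambda)|\to-2|I|^{-1}\log b$.

\begin{proof}
Part (a) follows from Theorem \ref{thm-regular} and Lemma \ref{green}.

Part (b). By Lemma \ref{hardy} there is $H$ with $\int|V|w^2\le H\|w'\|^2$ whenever $w(o)=0$. Hence $J\le H\|V\|_1$ and $\mu_D\le H$, so (\ref{law}) holds. Let $\lambda H<1$ and $s=|E(\lambda)|$. Then the ground state does not vanish at $o$, and by (\ref{orth})
$$
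0=\frac1m+\lambda\int Vh^2+\min_{w\in H^1_0}\Big(2\lambda\int Vhw+q_s[w]+\lambda\int Vw^2\Big).
$$
The minimum equals $-\lambda^2J_s(1+O(\lambda))$, where $J_s$ is the supremum of $(\int Vhw)^2/q_s[w]$ over $H^1_0$. Since
$$
\Big(\int V(1-h)w\Big)^2\le H\|w'\|^2\int|V|(1-h)^2=o(1)\,\|w'\|^2,
$$
we have $\limsup J_s\le J$. Testing with $hw$, $w\in\DR$, and using (\ref{parts}) and (\ref{J}), we get $\liminf J_s\ge J$. By Lemma \ref{green} and dominated convergence, $m\int V(1-h^2)\to2\int Vr$. As $1/m\sim\lambda|I|$, we arrive at
\begin{equation}\label{second}
\frac1{m(|E(\lambda)|)}=\lambda|I|+\lambda^2B+o(\lambda^2).
\end{equation}
So far we have used only that $\Gamma$ is regular and recurrent.

By (\ref{second}), $m(s)-m(s')\to0$ for $s'=|E_o(\lambda|I|+\lambda^2B)|$. Since $d=2$, Lemma \ref{green} provides $M>2$ with $m(z)-m(Mz)\ge1$ for small $z$. By convexity, $m(z)-m((1+\delta)z)\ge\delta/(M-1)$ for $0<\delta\le1$. Hence $s\sim s'$.
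\end{proof}

A regular tree with $d>2$ is transient, so that case is covered by Theorem \ref{thm-general}(c) and Proposition \ref{number}(c).

\subsection{Trees which are not regular}\label{irregular}

Equation (\ref{law}) does not need regularity, but the exponent in (\ref{old}) does.

\begin{Proposition}
Let $\Gamma$ be any tree of global dimension $d\in(1,2)$. Let $I<0$ and $\int|x|\,V_-<\infty$. Then (\ref{law}) holds, and for small $\lambda$
$$
c\,\lambda^{\frac2{2-d}}\le|E(\lambda)|\le C\lambda^{2d}.
$$
Both exponents are attained.
\end{Proposition}

\begin{proof}
Lemma \ref{green} gives $m(s)\ge cs^{-\nu}$, and (\ref{sob}) gives $\mu_D\le\int|x|V_-$. This proves (\ref{law}) and the lower bound, which is attained by regular trees.

Put $R=s^{-1/(2d)}$, so that $\sqrt s\,g_0(R)\asymp1/R$. If $h\le1/2$ somewhere on $\{|x|=R\}$, then $1/m\ge1/(4R)$ by (\ref{sob}). Otherwise we apply (\ref{sob}) on $g_0(R)$ disjoint outgoing paths of length $s^{-1/2}$ and get $1/m\ge\sqrt s\,g_0(R)/8$. Hence $m\le CR$, which proves the upper bound.

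Finally, consider a half-line with further half-lines attached at the points $j^{1/(d-1)}$, $j\ge1$. This tree has global dimension $d$. Let $u=(1-t/R)_+$ on the main half-line, and continue it by multiples of $e^{-\sqrt s\,t}$ on the others. Then $q_s[u]\le1/R+sR+\sqrt s\,g_0(R)\le C/R$. So $m\asymp R$ and $|E(\lambda)|\asymp\lambda^{2d}$.
\end{proof}

\section*{Appendix}

For a continuous increasing function $M$ on $[0,\infty)$ with $M(0)=0$, the characteristic function of the Krein string with mass distribution $M$ is
$$
\chi_M(s)=\sup_f\ f(0)^2\Big(\int_0^\infty|f'|^2\,d\xi+s\int_0^\infty f^2\,dM\Big)^{-1},\qquad s>0 .
$$
We use Kasahara's continuity theorem for Krein's correspondence \cite{Ka}, see also \cite{KW}: \emph{if $\chi_{M_n}(s)\to\chi_M(s)$ for all $s>0$, then $M_n(\xi)\to M(\xi)$ for all $\xi>0$.} The next lemma adapts the scaling proof of the Tauberian theorem in \cite{Ka}. The argument gives no explicit value of the constant.

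\begin{Lemma}\label{string}
For each $d\in(1,2)$ there is $\delta>0$ such that on every regular tree of global dimension $d$
$$
\limsup_{s\to0}s^\nu m(s)\ge(1+\delta)\liminf_{s\to0}s^\nu m(s).
$$
\end{Lemma}

\begin{proof}
Since $h_s$ is symmetric, the substitution $\xi=r(t)$ shows that $m=\chi_M$, where $M(r(t))=\int_0^tg_0$. We have $M'(r(t))=g_0(t)^2$. So $M$ is convex, and its derivative jumps by a factor of at least $4$ at each of the points $r(t_k)\to\infty$.

A change of variable shows that the string $\xi\mapsto aM(b\xi)$ has characteristic function $b^{-1}\chi_M(as/b)$. In particular, $s^{-\nu}$ is the characteristic function of $M_*(\xi)=c\,\xi^{1/\nu-1}$ for a suitable $c>0$.

Suppose that the lemma is false. Then there are regular trees $\Gamma_n$ of global dimension $d$, with Green functions $m_n$ and strings $M_n$, and numbers $c_n,\sigma_n>0$, such that
$$
c_n\le s^\nu m_n(s)\le(1+1/n)\,c_n,\qquad0<s\le\sigma_n .
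$$
Choose a jump point $\xi_n$ of $M_n'$ so large that the solution of $m_n(s_n)=\xi_n$ satisfies $ns_n\le\sigma_n$. The string $\widetilde M_n(\xi)=\xi_ns_nM_n(\xi_n\xi)$ has characteristic function $m_n(s_ns)/m_n(s_n)$, which tends to $s^{-\nu}$ for every $s>0$. Hence $\widetilde M_n\to M_*$ pointwise. The functions $\widetilde M_n$ are convex and $M_*$ is differentiable, so both one-sided derivatives $\widetilde M_n'(1\pm)$ tend to $M_*'(1)>0$. This contradicts $\widetilde M_n'(1+)\ge4\widetilde M_n'(1-)$.
\end{proof}

\end{document}
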